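# Re-entrant corners do not bind: a sharp de Gennes inequality outside convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetic Neumann Laplacian on a non-convex planar sector has no spectrum below the de Gennes constant $\Theta_0$. This settles the non-convex case of Bonnaillie's conjecture. With a theorem of Kachmar and Sundqvist, it shows that a corner carries a bound state below $\Theta_0$ exactly when its angle is less than $\pi$. The result follows from a sharp inequality valid outside any convex set, for variable fields. We also prove that the sector energy is strictly increasing on $(0,\pi/2]$, and we prove the conjecture of Correggi and Rougerie that the curvature correction in surface superconductivity is positive.

## 1. Introduction

For a real vector potential $A$ on an open set $\Omega\subset\mathbb R^2$, write
$$D=\nabla+iA,\qquad B=\operatorname{curl}A,\qquad H^1_A(\Omega)=\{\psi\in L^2(\Omega):D\psi\in L^2(\Omega)\}.$$
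Let $S_\beta=\{re^{i\theta}:r>0,\ 0<\theta<\beta\}$. Let $H_\beta$ be the operator associated with the form $\int_{S_\beta}|D\psi|^2$ on $H^1_A(S_\beta)$, with $B\equiv1$. Put $\lambda(\beta)=\inf\operatorname{spec}H_\beta$. The half-plane value is the de Gennes constant
$$\lambda(\pi)=\Theta_0=\min_{\xi\in\mathbb R}\ \min_{\|f\|_2=1}\int_0^\infty\big(f'^2+(t-\xi)^2f^2\big)\,dt\approx0.59. \tag{1}$$
The function $\lambda$ determines at which corners of a sample superconductivity first appears, and at which field.

A conjecture going back to Bonnaillie's work [Bo], supported by numerics [BDMV] (see also [R, Ch. 8]), has three parts:

- **(A)** $\lambda(\beta)<\Theta_0$ for $0<\beta<\pi$.
- **(B)** $\lambda(\beta)=\Theta_0$ for $\pi<\beta<2\pi$.
- **(C)** $\lambda$ is strictly increasing on $(0,\pi]$.

### Previous results

Part (A) was proved for $\beta=\pi/2$ by Jadallah [J] and for $\beta\le\pi/2$ by Bonnaillie [Bo]. Exner, Lotoreichik and Pérez-Obiol [ELP] reached $0.595\pi$ with computer assistance. Angles near $\pi$ were treated in [BFKR]. Kachmar and Sundqvist [KS] proved (A) in full in 2026.

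For (B) and (C), Bonnaillie [Bo] showed that the essential spectrum starts at $\Theta_0$, that $\beta\lambda(\beta)$ increases, and that $\lambda(\beta)/\beta$ decreases. She also found the expansion of $\lambda$ as $\beta\to0$. For $\beta>\pi$ these results give $\pi\Theta_0/\beta\le\lambda(\beta)\le\Theta_0$. To my knowledge, (B) was not known for any angle in $(\pi,2\pi)$. It requires a sharp lower bound, so the trial-state methods used for (A) do not apply.

### New results

The main result settles (B) and adds a Hardy remainder.

**Theorem 1.** *Let $\pi<\beta\le2\pi$ and $Z_\beta=\{re^{i\theta}:r>0,\ \pi/2<\theta<\beta-\pi/2\}$. There is a universal constant $c_0>0$ such that*
$$\int_{S_\beta}|D\psi|^2\ \ge\ \Theta_0\int_{S_\beta}|\psi|^2+c_0\int_{Z_\beta}\frac{|\psi|^2}{1+|x|^2}\qquad\text{for all }\psi\in H^1_A(S_\beta). \tag{2}$$
*The spectrum of $H_\beta$ is $[\Theta_0,\infty)$, and $\Theta_0$ is not an eigenvalue.*

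It is a consequence of the following inequality.

**Theorem 2.** *There are universal positive continuous functions $G,W$ on $(0,\infty)$ with the following property. Let $K\subsetneq\mathbb R^2$ be nonempty, closed and convex. Put $\Omega=\mathbb R^2\setminus K$ and $t(x)=\operatorname{dist}(x,K)$. Let $A$ be locally Lipschitz on $\Omega$, with $B\ge1$ a.e. Then for all $\psi\in H^1_A(\Omega)$,*
$$\int_\Omega|D\psi|^2\ \ge\ \int_\Omega\Big(\Theta_0+(B-1)\,G(t)+W(t)\,\Delta t\Big)|\psi|^2. \tag{3}$$

Here $\Delta t\ge0$ by convexity. After scaling, any field $B\ge B_0>0$ outside a convex set therefore has Neumann ground state energy at least $\Theta_0B_0$. This holds at every field strength and for every flux through $K$.

Next we prove (C) up to the right angle. Monotonicity on $(\pi/2,\pi)$ is not proved here.

**Theorem 3.** *The function $\lambda$ is strictly increasing on $(0,\pi/2]$.*

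The last result concerns the surface superconductivity regime $\Theta_0<\mu<1$. Let $(f,\xi)$, with $f>0$, minimize
$$\int_0^\infty\Big(f'^2+(t-\xi)^2f^2-\mu f^2+\frac\mu2f^4\Big)dt. \tag{4}$$
Boundary curvature $\kappa$ contributes $-E_{\rm corr}\int\kappa\,ds$ to the Ginzburg–Landau energy, where
$$E_{\rm corr}=\int_0^\infty t\Big(f'^2+\big(\xi(t-\xi)-\mu+\tfrac\mu2f^2\big)f^2\Big)dt.$$
Correggi and Rougerie conjectured that $E_{\rm corr}>0$ throughout this regime [CR2, Remark 1.4]. They proved it for $\mu$ close to $\Theta_0$, and numerical evidence was given in [CDR].

**Theorem 4.** *$E_{\rm corr}>0$ for every $\mu\in(\Theta_0,1)$.*

### Method

Correggi, Giacomelli and Kachmar [CGK] showed that the surface superconductivity model and the sector model meet at $\mu=\Theta_0$, so that information can be carried from one to the other. They assume a linear bound state and deduce properties of the nonlinear corner energy. We go in the opposite direction, carrying the lower bound technique of the nonlinear theory to the threshold.

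That technique is the energy splitting and cost function of Correggi and Rougerie [CR1]. It factors out the minimizer of (4), which vanishes at the threshold, and it uses boundary coordinates, which break down at a corner. We rewrite it in terms of the distance function and of quantities that do not depend on the amplitude of $f$. In this form it holds at the threshold and around corners. The geometry enters only through $\Delta t$, as in geometric Hardy inequalities [BFT], and the coefficient of $\Delta t$ turns out to be positive.

The same one-dimensional estimates give Theorem 4. Theorem 3 uses a separate argument.

## 2. The profile at and above the threshold

Let $\mu\in[\Theta_0,1)$.

- If $\mu>\Theta_0$, let $(f,\xi)$ minimize (4) and put $\rho=f^2$.
- If $\mu=\Theta_0$, let $(f,\xi)$ minimize (1) and put $\rho=0$.

Write $a=a(t)=t-\xi$. We use the following standard facts [FH, Ch. 3 and 14], [CR1]. The function $f$ is smooth and can be taken strictly positive. Both $f$ and $f'$ decay faster than any power, and $0\le\rho\le1$. Finally,
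$$-f''+a^2f=\mu(1-\rho)f,\qquad f'(0)=0,\qquad\int_0^\infty af^2\,dt=0. \tag{5}$$
The last identity forces $\xi>0$. Define
$$w=-\frac{f'}f,\qquad G(t)=\frac2{f(t)^2}\int_t^\infty af^2,\qquad W=w-aG.$$
All three functions vanish at $t=0$. The functions in Theorem 2 are those for $\mu=\Theta_0$. The inequality $G<1$ below is the positivity of the cost function of [CR1], and we include a short proof.

**Lemma 5.** *We have*
$$w'=w^2-a^2+\mu(1-\rho),\qquad G'=2wG-2a, \tag{6}$$
$$G=w^2-a^2+\mu(1-\rho/2)=w'+\mu\rho/2. \tag{7}$$
*For $t>0$ we have $w>a$ and $0<G<1$. If $\mu=\Theta_0$, then $W(t)\ge c_0\,t/(1+t^2)$ for some $c_0>0$.*

*Proof.* Equations (6) follow by differentiation. By (5), the function $f'^2-a^2f^2+\mu(1-\rho/2)f^2$ has derivative $-2af^2$. So does $Gf^2$, and both vanish at infinity. This gives (7).

The function $Gf^2$ vanishes at $0$ and at $\infty$. It increases strictly on $(0,\xi)$ and decreases strictly afterwards. Hence $G>0$.

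Let $y=(w-a)f=-f'-af$. Then
$$\big(e^{-a^2/2}y\big)'=-(1-\mu+\mu\rho)\,e^{-a^2/2}f<0.$$
Since $e^{-a^2/2}y\to0$ at infinity, we get $y>0$, that is, $w>a$. Next, $\big((1-G)f^2\big)'=-2fy<0$ and $(1-G)f^2\to0$. Hence $G<1$.

Now let $\mu=\Theta_0$. By (7), $\xi^2=\Theta_0<1$ and $w'=G$, so $0<w<t$ for $t>0$. If $0<t\le\xi$, then $W\ge w>0$. If $t\ge\xi$, then
$$W=(w-a)+a(1-G)>0.$$
At the origin, $W'(0)=2\xi^2>0$. For $t\ge2$ we have $1\le a\le t$, and (7) gives
$$1-\Theta_0=(w+a)(w-a)+(1-G)\le2t\,W.$$
So the continuous positive function $(1+t^2)W(t)/t$ is bounded away from zero near both $0$ and $\infty$. ∎

## 3. Proofs of Theorems 1 and 2

Let $K,\Omega,t,A$ be as in Theorem 2. The nearest-point projection $\Pi$ onto $K$ is 1-Lipschitz. On $\Omega$,
$$n:=\nabla t=\frac{x-\Pi x}{|x-\Pi x|},$$
so $n$ is a locally Lipschitz unit vector field. Since $t$ is convex, $\operatorname{div}n=\Delta t\ge0$ a.e. Put $\tau=(n_2,-n_1)$, so that $(\tau,n)$ is a positively oriented orthonormal frame.

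**Proposition 6.** *Let $\mu\in[\Theta_0,1)$ and $\varepsilon>0$. Let $\psi\in H^1_{\rm loc}(\Omega)$ vanish outside a bounded set. On $\Omega_\varepsilon=\{t>\varepsilon\}$, evaluate $a,w,G,W,\rho$ at $t(x)-\varepsilon$, and set*
$$U=\tau\cdot D\psi+ia\psi,\qquad V=n\cdot D\psi+w\psi,\qquad R=|U|^2+|V|^2+2G\operatorname{Im}(\overline UV).$$
*Then $R\ge0$, and*
$$\int_{\Omega_\varepsilon}|D\psi|^2=\int_{\Omega_\varepsilon}R+\int_{\Omega_\varepsilon}\Big(\mu(1-\rho)+(B-1)G+W\Delta t\Big)|\psi|^2. \tag{8}$$

*Proof.* By Lemma 5, $R\ge(1-G)(|U|^2+|V|^2)\ge0$.

Let $j=\operatorname{Im}(\overline\psi D\psi)$. Expanding gives
$$|U|^2+|V|^2=|D\psi|^2+2a\,j\cdot\tau+w\,n\cdot\nabla|\psi|^2+(a^2+w^2)|\psi|^2,$$
$$2\operatorname{Im}(\overline UV)=2\operatorname{Im}(\overline{D_1\psi}\,D_2\psi)-2w\,j\cdot\tau-a\,n\cdot\nabla|\psi|^2-2aw|\psi|^2.$$
Since $[D_1,D_2]=iB$, we also have
$$\operatorname{curl}j=2\operatorname{Im}(\overline{D_1\psi}\,D_2\psi)+B|\psi|^2.$$
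This holds a.e. for smooth $\psi$, and by approximation it holds in distributions for $\psi\in H^1_{\rm loc}$.

Because $G(0)=W(0)=0$, the extensions of $G$ and $Wn$ by zero outside $\Omega_\varepsilon$ are locally Lipschitz. They vanish near $K$. We may therefore integrate by parts without boundary terms. With all integrals over $\Omega_\varepsilon$,
$$\int2G\operatorname{Im}(\overline{D_1\psi}\,D_2\psi)=\int\big(G'\,j\cdot\tau-BG|\psi|^2\big),$$
$$\int W\,n\cdot\nabla|\psi|^2=-\int(W'+W\Delta t)|\psi|^2.$$
Combining these formulas,
$$\int R=\int|D\psi|^2+\int(G'+2a-2wG)\,j\cdot\tau+\int\big(a^2+w^2-2awG-BG-W'-W\Delta t\big)|\psi|^2.$$
The coefficient of $j\cdot\tau$ vanishes by (6). Again by (6),
$$W'=w'-G-aG'=a^2+w^2-2awG-G+\mu(1-\rho).$$
Substituting this gives (8). ∎

**Proof of Theorem 2.** Take $\mu=\Theta_0$, so that $\rho=0$. Suppose first that $\psi\in H^1_A(\Omega)$ has bounded support. In (8), drop $R$ and enlarge the left side to $\int_\Omega|D\psi|^2$. The remaining integrand is nonnegative, so Fatou's lemma gives (3) as $\varepsilon\to0$.

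For general $\psi$, take $\zeta\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ near the origin, and put $\zeta_L(x)=\zeta(x/L)$. Then $\zeta_L\psi\to\psi$ in $H^1_A(\Omega)$ as $L\to\infty$. Fatou's lemma applies once more. ∎

**Proof of Theorem 1.** The set $K=\mathbb R^2\setminus S_\beta$ is a closed convex cone. On $Z_\beta$ the nearest point of $K$ is the vertex, so $t=|x|$ and $\Delta t=1/|x|$ there. Theorem 2 and Lemma 5 give (2). In particular, $\operatorname{spec}H_\beta\subset[\Theta_0,\infty)$.

For the converse, let $E(k)$ and $u_k$ be the lowest Neumann eigenvalue and a normalized eigenfunction of $-\partial_t^2+(t-k)^2$ on $\mathbb R_+$. The function $E$ is continuous, has minimum $\Theta_0$, and tends to $\infty$ as $k\to-\infty$.

Use the gauge $A=(-x_2,0)$ and take $0\ne\chi\in C_c^\infty(1,2)$. Define
$$L^{-1/2}\chi(x_1/L)\,e^{ikx_1}u_k(x_2)$$
on the first quadrant, and extend it by zero to $S_\beta$. As $L\to\infty$, these functions form a Weyl sequence for $E(k)$. Hence the spectrum is $[\Theta_0,\infty)$.

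An eigenfunction with eigenvalue $\Theta_0$ would vanish on $Z_\beta$ by (2). It is real-analytic in $S_\beta$, so it would vanish identically. ∎

### Two consequences

For $\beta<\pi$, [CGK, Corollary 1.2] and [KS] give a nonzero solution of the Ginzburg–Landau equation in $S_\beta$ at $\mu=\Theta_0$. For the other angles there is none, regardless of growth at infinity.

**Corollary 7.** *Let $\pi\le\beta\le2\pi$, $B\equiv1$ and $0<\mu\le\Theta_0$. Suppose $\psi$ is $H^1$ on bounded subsets of $S_\beta$ and is a weak solution of $-D^2\psi=\mu(1-|\psi|^2)\psi$ with the magnetic Neumann condition. Then $\psi=0$.*

*Proof.* As in [CGK, §5.3], the quartic term replaces the missing spectral gap. Testing the equation with $\chi^2\psi$, for a real cutoff $\chi$, gives
$$\int|D(\chi\psi)|^2-\mu\int|\chi\psi|^2+\mu\int\chi^2|\psi|^4=\int|\nabla\chi|^2|\psi|^2.$$
The sum of the first two terms is nonnegative by Theorem 2. Take $\chi=\zeta_L^2$. The Cauchy–Schwarz inequality then gives
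$$\mu\|\zeta_L\psi\|_4^2\le4\|\nabla\zeta_L\|_4^2=C/L.$$
Let $L\to\infty$. ∎

The second consequence concerns magnetic steps. Consider a half-plane in which the field equals $1$ on one side of a ray issuing from the boundary, and $\delta\in[-1,1)\setminus\{0\}$ on the other. Assaad [A] showed that the essential spectrum starts at $|\delta|\Theta_0$. For $0<\delta<1$, Theorem 2 shows that there is no spectrum below this value, whatever the angle of the ray. So bound states in that model require the field to change sign.

## 4. Proof of Theorem 3

Fix $0<\beta<\pi/2$ and write
$$c=\cos\beta,\qquad\sigma=\sin\beta,\qquad\lambda=\lambda(\beta),\qquad k=\sqrt\lambda.$$
By [Bo], $\lambda\in(0,\Theta_0)$ is an eigenvalue, its eigenfunctions decay exponentially, and $\lambda(\cdot)$ is continuous.

Use Cartesian coordinates $(s,t)$ and the gauge $D_s=\partial_s-it$, $D_t=\partial_t$. The first edge of the sector is $\{t=0,\ s>0\}$.

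Let $\mathcal J$ be the antiunitary involution that acts, in the gauge $\frac12(-t,s)$, by reflection in the bisector and complex conjugation. It commutes with $H_\beta$, so we can choose a ground state with $\mathcal J\psi=\psi$. Put $g(s)=\psi(s,0)$. We will prove that
$$I:=\int_0^\infty s\big(|g'|^2-\lambda|g|^2\big)\,ds>0. \tag{9}$$
To do so we test the minimality of $\psi$ against its own derivatives, in the spirit of Casten and Holland [CH]. Here the derivatives are the generators of magnetic translations.

**Step 1: regularity.** Away from the vertex, $\psi$ is smooth up to the edges. By local elliptic estimates, all its derivatives decay faster than any power. We claim that $\psi$ is $C^2$ up to the vertex and that, for some $\eta>0$,
$$|\nabla^3\psi(x)|\le C|x|^{\eta-1}\quad\text{near }0. \tag{10}$$

The polynomial $\Phi=-t(\sigma s-ct)/(2c)$ vanishes on both edges and satisfies $\Delta\Phi=1$. A gauge change with polynomial phase turns the potential into $A_0=(-\partial_t\Phi,\partial_s\Phi)$, which is tangent to both edges. In this gauge $\psi$ satisfies the ordinary Neumann condition and
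$$-\Delta\psi=2iA_0\cdot\nabla\psi+(\lambda-|A_0|^2)\psi.$$

We use the following corner regularity theorem [G, Ch. 4–5]. Let $u$ be an $H^1$ solution with zero Neumann data and $\Delta u\in W^{m,r}$, where $m\in\{0,1\}$, $2\le r<\infty$ and $m+2-2/r<\pi/\beta$. Then $u\in W^{m+2,r}$ near the vertex.

Apply it successively with $(m,r)=(0,2),(0,r),(1,r)$, where $r>2$ is close to $2$. This gives $\psi\in W^{3,r}\subset C^{2,\eta}$. The quadratic Taylor polynomial $P$ of $\psi$ at $0$ satisfies the Neumann condition, and $(D^2+\lambda)P$ is a polynomial vanishing at $0$. Schauder estimates for $\psi-P=O(|x|^{2+\eta})$ on dyadic annuli now give (10).

These bounds justify all the integrations by parts below. In particular $g'''\in L^1$, and small arcs around the vertex contribute nothing in the limit to Green's formula. We return to the original gauge.

**Step 2: values at the vertex.** Put $p=|g(0)|^2$. The two boundary conditions give $D\psi(0)=0$. Differentiating them along the edges gives
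$$D_sD_t\psi(0)=0,\qquad(cD_s+\sigma D_t)(\sigma D_s-cD_t)\psi(0)=0.$$
Combining these with $[D_s,D_t]=i$ and $(D_s^2+D_t^2)\psi=-\lambda\psi$, we find
$$g'(0)=0,\qquad g''(0)=\tfrac12(-\lambda+i\tan\beta)\,g(0). \tag{11}$$

**Step 3: two boundary identities.** The operators
$$K_1=\partial_s,\qquad K_2=c\,\partial_s+\sigma(\partial_t-is)$$
commute with $D_s$ and $D_t$, and $[K_1,K_2]=-i\sigma$. Since $K_2$ is tangential on the second edge, $K_2\psi$ and $K_2^2\psi$ solve the eigenvalue equation and satisfy the boundary condition on that edge. Green's formula against $\psi$ gives
$$\int_0^\infty(\partial_tK_2^m\psi)(s,0)\,\overline{g(s)}\,ds=0,\qquad m=1,2.$$

Let $N=-\partial_s^2-\lambda$. On $t=0$ we have $\psi_t=0$, and the equation gives $\psi_{tt}=Ng$ and $\psi_{ttt}=2ig'$. The two identities become
$$\int(Ng)\,\overline g=0,\qquad\int\big(c(Ng)'-i\sigma s\,Ng+i\sigma g'\big)\overline g=0. \tag{12}$$
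We have $\operatorname{Re}\int s(Ng)\overline g=I-p/2$ and $\operatorname{Re}\int g'\overline g=-p/2$. So the imaginary part of the second identity reads
$$\operatorname{Im}\int(Ng)'\,\overline g=I\tan\beta. \tag{13}$$

Put $h=g'-ikg$ and $J=\operatorname{Im}(h'\overline h)$. Then $-Ng=h'+ikh$. Integrate (13) by parts, using (11) and the first identity in (12):
$$I\tan\beta=\frac p2\tan\beta-\operatorname{Im}\int(Ng)\,\overline h=\frac p2\tan\beta+\int J+k\|h\|_2^2. \tag{14}$$

**Step 4: the test function.** Let $L_1=K_1-ik$ and $L_2=K_2+ik$, and define
$$\phi=\tfrac12(L_1L_2+L_2L_1)\psi=L_2L_1\psi-\tfrac{i\sigma}2\psi.$$
By Step 1, $\phi\in H^1_A(S_\beta)$. It solves $-D^2\phi=\lambda\phi$, and on the first edge
$$\phi=ch'+i(k-\sigma s)h-\tfrac{i\sigma}2g,\qquad\partial_t\phi=\sigma Nh.$$

In gauge-independent form, $K_m=e_m\cdot D-i\det(x,e_m)$, where $e_m$ is the unit vector along edge $m$. It follows that $\mathcal JL_1=L_2\mathcal J$, and hence $\mathcal J\phi=\phi$. The two edges therefore contribute equal real parts to Green's formula for $\phi$. Since $\lambda$ is the bottom of the spectrum,
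$$0\le\frac1{2\sigma}\int_{S_\beta}\big(|D\phi|^2-\lambda|\phi|^2\big)=-\operatorname{Re}\int_0^\infty(Nh)\,\overline\phi\,ds. \tag{15}$$

By (11), $h(0)=-ikg(0)$, $h'(0)=g''(0)$ and $J(0)=-k\lambda p/2$. The three terms of $\phi$ contribute to the right side of (15), in order,
$$-\frac c2\big(|h'(0)|^2+\lambda|h(0)|^2\big)=-\frac{cp}8\big(5\lambda^2+\tan^2\beta\big),$$
$$\int(k-\sigma s)J'=\frac{\lambda^2p}2+\sigma\int J,$$
$$\frac\sigma2\operatorname{Im}\int(Nh)\,\overline g=\frac\sigma2\,I\tan\beta.$$
The last line uses (12) and (13). Add the three contributions and eliminate $\int J$ by (14). Then (15) becomes
$$\frac{3\sigma^2}{2c}\,I\ \ge\ \sigma k\|h\|_2^2+\frac p8\Big(\frac{5\sigma^2}c+\lambda^2(5c-4)\Big).$$
Since $\lambda<1$, the bracket is at least $\lambda^2(5/c-4)>0$.

Moreover $h\not\equiv0$. Otherwise $g=g(0)e^{iks}$, and decay forces $g\equiv0$. Then $\psi$ has zero Cauchy data on an edge, and $\psi\equiv0$ by unique continuation. This proves (9).

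**Step 5: conclusion.** The integral of $|D\psi|^2-\lambda|\psi|^2$ over $S_\beta$ is zero. Hence, for small $\varepsilon>0$,
$$\int_{\{\varepsilon<\theta<\beta\}}\big(|D\psi|^2-\lambda|\psi|^2\big)=-\varepsilon I+o(\varepsilon)<0.$$
Thus $\lambda(\beta-\varepsilon)<\lambda(\beta)$. It follows that on any interval $[\beta_1,\beta_2]\subset(0,\pi/2)$ the continuous function $\lambda(\cdot)$ attains its minimum only at $\beta_1$. So it is strictly increasing on $(0,\pi/2)$, and by continuity on $(0,\pi/2]$. ∎

## 5. Proof of Theorem 4

Let $\Theta_0<\mu<1$ and use the notation of Section 2. Put
$$p=f(0)^2,\qquad M=\mu\int_0^\infty f^4.$$
Evaluating (7) at $t=0$ gives $\xi^2=\mu(1-p/2)$. Hence
$$0<\xi<1,\qquad p\le2(1-\xi^2). \tag{16}$$

**Step 1: a formula for $E_{\rm corr}$** (compare [CDR]). Multiply the equation in (5) by $tf$ and integrate:
$$\int t\big(f'^2+(a^2-\mu)f^2+\mu f^4\big)=\frac p2.$$
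Since $t(\xi a-a^2)=\xi^2a-a^3$ and $\int af^2=0$, this gives
$$E_{\rm corr}=\frac p2-\int a^3f^2-\frac\mu2\int tf^4.$$
Multiplying by $af$ instead gives
$$\int a\big(f'^2+a^2f^2+\mu f^4\big)=\frac p2.$$
Integration by parts gives $\int aGf^2=\int a^3f^2$. By (7), this means
$$\int a\big(f'^2-2a^2f^2-\tfrac\mu2f^4\big)=0.$$
Subtracting the last two displays yields $\int a^3f^2=\frac p6-\frac\mu2\int af^4$. Therefore
$$E_{\rm corr}=\frac p3-\frac{\xi M}2. \tag{17}$$
It remains to show that $\xi M/p<2/3$.

**Step 2: a pointwise bound.** By Lemma 5, $w'=G-\mu f^2/2\ge-1/2$ and $w>t-\xi>t-1$. So $-w\le\min(t/2,\,1-t)$, and
$$\log\frac{f(t)^2}p=-2\int_0^tw\le2\int_0^1\min\big(\tfrac r2,1-r\big)\,dr=\frac13.$$
Thus $f^6\le\Lambda^2$, where $\Lambda=\sqrt e\,p^{3/2}$.

**Step 3: a bound for $M$.** Let $v=(w-a)f^2=-ff'-af^2$. Then $v(0)=\xi p$ and $v(\infty)=0$. By (5) and Step 2,
$$-v'=(1-\mu)f^2+\mu f^4+\frac{v^2}{f^2}\ \ge\ \mu f^4\Big(1+\frac{v^2}{\Lambda^2}\Big).$$
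Divide by the last bracket and integrate. By concavity, $\arctan z\le\frac\pi4+\frac{z-1}2$ for $z\ge0$, so
$$M\le\Lambda\arctan\frac{\xi p}\Lambda\le\frac{\xi p}2+\frac{\pi-2}4\,\Lambda.$$
Write $\xi=\cos\vartheta$ with $0<\vartheta<\pi/2$. By (16), $\Lambda/p\le\sqrt{2e}\,\sin\vartheta$. Therefore
$$\frac{\xi M}p\le\frac14\Big(1+\cos2\vartheta+(\pi-2)\sqrt{e/2}\,\sin2\vartheta\Big)\le\frac14\Big(1+\sqrt{1+\tfrac e2(\pi-2)^2}\Big).$$
From $\pi<22/7$ and $e<49/18$ we get $\frac e2(\pi-2)^2<\frac{16}9$. The right side is therefore less than $\frac14(1+\frac53)=\frac23$. By (17), $E_{\rm corr}>0$. ∎
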